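\documentclass[preprint,aps,prb]{revtex4}
\begin{document}

\title{Generic Failure of Singly-Thermostated Ergodicity \\
for the Quartic and Mexican Hat Potentials with Saturating Friction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The 2016 Ian Snook Prize asked for a single thermostat able to sample Gibbs' canonical distribution for anharmonic potentials. The accepted answer, supported by simulations, is the logistic thermostat at strong coupling. Proofs of its nonergodicity have been confined to weak coupling or to the high-temperature limit. We prove that, for both the quartic oscillator and the Mexican Hat, the logistic thermostat is nonergodic for an open and dense set of {\it all} positive couplings. That set comes arbitrarily close to the prize-winning values. The result extends to a class of saturating friction laws and, above an explicit coupling, to every confining anharmonic polynomial potential. The proof has three steps: [ 1 ] we count the oscillations made during high-energy excursions; [ 2 ] we show that the birth of periodic orbits forces a bounded invariant region to appear; and [ 3 ] we use the counts to find such a birth in every interval of couplings.
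\end{abstract}

\maketitle

\section{Canonical Sampling with One Thermostat Variable}

Near the end of their prize-winning numerical study\cite{TBS}, Tapias, Bravetti, and Sanders remark that
\begin{quotation}
``it would be a challenging task to consider a theoretical approach to ergodicity of thermostatted systems \dots''
\end{quotation}
The aim of such a system is to reproduce Gibbs' distribution $e^{-H}$ along a single trajectory. Here $H=(p^2/2)+V(q)$, with the mass and temperature equal to unity. Nos\'e\cite{Nose} and Hoover\cite{Hoover} showed that one extra variable $\zeta$ makes this distribution stationary. With a general odd friction law $\gamma(\zeta)$ their equations read
$$
\dot q=p \ ; \ \dot p=-V'(q)-\gamma(\zeta)p \ ; \ \dot\zeta=p^2-1 \qquad [\ {\rm ST}\ ] \ .
$$
Let $G(\zeta)=\int_0^\zeta\gamma$ and $K=H+G$. Then
$$
\dot H=-\gamma p^2 \ ; \ \dot K=-\gamma \ .
$$
The divergence of the flow is also $-\gamma$, so $e^{-K}$ is a stationary density. The reflection $R(q,p,\zeta)=(q,-p,-\zeta)$ reverses the motion.

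Stationarity does not imply ergodicity. We call a nonempty, bounded, open, invariant subset of $(q,p,\zeta)$ space a {\it trap}. A trap has positive probability and its trajectories have bounded energy. They therefore fail to sample even the $(q,p)$ part of the distribution.

\section{The Logistic Thermostat -- Earlier Work}

Hoover and Hoover\cite{HH16} described a single thermostat which passes the numerical tests of ergodicity for the harmonic oscillator. Their attempts failed for the quartic potential $q^4/4$ and the Mexican Hat $(q^4/4)-(q^2/2)$, and they posed the anharmonic case as the Prize problem.

Tapias, Bravetti, and Sanders\cite{TBS} answered with the ``logistic'' friction $\gamma=a\tanh(a\zeta/2)$, where the coupling $a$ is the reciprocal of their thermostat mass $Q$. They found no regular trajectories at $a=10$ for the quartic potential or at $a=50$ for the Mexican Hat. Hoover and Hoover\cite{HH17} confirmed these findings. For the variant $\gamma=a\tanh(a\zeta)$ they saw holes in the Mexican Hat section at $a=6.5$ and none at $a=6.9$. This evidence suggests that ergodicity sets in once the coupling is strong enough.

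The rigorous work is perturbative. Legoll, Luskin, and Moeckel\cite{LLM} found invariant tori for weakly coupled Nos\'e-Hoover dynamics. Butler\cite{Butler} extended their results to several other thermostats, including the logistic one. Those methods need a nearly integrable flow, and do not reach the strongly chaotic regime of the simulations.

\section{Traps in Every Range of Couplings}

We call a family of friction laws $\gamma_a(\zeta)$ {\it saturating} if it is real-analytic in $(a,\zeta)$ for $a>0$, is odd in $\zeta$, and satisfies
$$
a\tanh(a\zeta/2)\le\gamma_a(\zeta)\le a \quad {\rm for} \quad \zeta\ge0 \ .
$$
Both laws of the preceding Section are saturating. For any such law $G=a|\zeta|+O(1)$ and $|\dot K|\le a$, so solutions exist for all time.

\medskip\noindent
{\bf Theorem.} {\it Let $\gamma_a$ be saturating.}

\noindent
[ 1 ] {\it Let $V$ be a polynomial of even degree $d\ge4$ with positive leading coefficient. Let $M$ be the maximum of $V''$ on the smallest interval containing the critical points of $V$. Then} [ ST ] {\it has a trap, and is not ergodic, for all $a$ in an open dense subset of $(2\sqrt M,\infty)$.}

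\noindent
[ 2 ] {\it For the quartic and Mexican Hat potentials the same holds on an open dense subset of $(0,\infty)$.}
\medskip

The quartic potential has $M=0$ and the Mexican Hat has $M=2$. Thus [ 2 ] adds only the Mexican Hat with $a<2\sqrt2$, which we treat last.

Several ideas in the proof have precedents. Islands for a dense set of strongly chaotic parameters are known for the standard map, through Duarte's work\cite{Duarte} on homoclinic tangencies. We instead follow periodic orbits with an index, in the manner of Mallet-Paret and Yorke\cite{MY}. Ortega\cite{Ortega} used indices and analyticity to obtain stability for forced oscillators. Finding periodic orbits from the symmetry lines of a reversible flow is classical\cite{Devaney}.

From now on $a$ ranges over a compact interval $I$, and all estimates are uniform on $I$. We write $f\sim g$ for $f/g\to1$.

\section{Counting Oscillations at High Energy}

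A {\it turn} is an instant at which $p=0$, and a {\it swing} is the motion from one turn to the next. The lines $p=V'(q)=0$ are trajectories, with $\dot\zeta=-1$. Every other trajectory crosses $p=0$ transversally.

Fix a large energy $E_0$, above all critical values of $V$. An {\it excursion} is a maximal time interval, of positive length, on which $H\ge E_0$. Put $\sigma=(1/2)-(1/d)>0$.

\medskip\noindent
{\bf Lemma 1.} {\it Every excursion has finite duration, and $\zeta$ increases strictly from each of its turns to the next. Let it begin at $\zeta=-Z$ and have peak energy $E$. If either $Z$ or $E$ tends to infinity then $E\sim aZ$. The numbers of its turns with $\zeta<0$ and with $\zeta>0$ are then both asymptotic to
$$
{\cal N}_a(Z)=Ca^{\sigma-1}Z^\sigma \ ,
$$
where $C>0$ depends only on $V$.}

\medskip\noindent
{\it Proof.} Starting at energy $h$, rescale $(q,p,t)$ by $(h^{1/d},h^{1/2},h^{-\sigma})$. Because $\gamma$ is bounded, the rescaled motion tends as $h\to\infty$, uniformly in $\zeta$, to frictionless periodic motion in the leading monomial of $V$. During a swing, therefore,
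$$
H\sim h \ ; \ \Delta t\sim A_0h^{-\sigma} \ ; \ \int p^2dt\sim Ah^{1-\sigma} \ ,
$$
with positive constants $A_0$ and $A$. Choose $E_0$ so that every swing meeting an excursion obeys these estimates within a factor two, with $\Delta\zeta\ge1$ and $\Delta t\le1$.

As $\dot\zeta\ge-1$, only boundedly many of these swings meet any fixed bounded range of $\zeta$. A swing which avoids $|\zeta|\le1$ changes $\log H$ by at least a constant times $\Delta t$, upward for $\zeta<0$ and downward for $\zeta>0$. So the excursion is finite and lasts a time $O(\log E)$.

The energy is the same at its two ends, so $\zeta$ vanishes somewhere in between. There $K=H\le E$, while $K\ge E$ at the peak. Since $|\dot K|\le a$, we have $K=E+O(\log E)$ throughout. At the start $K=aZ+O(1)$, which gives $E\sim aZ$.

A swing with $h$ and $|\zeta|$ both large changes $h^\sigma$ by $\pm aA\sigma[1+o(1)]$. The other swings are bounded in number and change it by $O(1)$. Each count is thus asymptotic to $E^\sigma/(aA\sigma)$. QED
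\medskip

On a large excursion $K>E_0$, so $H=E_0$ requires $\zeta\ne0$, and there $H$ is strictly monotone. The two ends of a large excursion therefore depend continuously on $a$ and on the initial state.

Let ${\cal T}$ be the map from one turn to the next, where defined. It is analytic in $(a,q,\zeta)$ and preserves the flux form $du\wedge dv$, with $u=e^{-V}$ and $v=\int_0^\zeta e^{-G}$. It also satisfies $R{\cal T}R={\cal T}^{-1}$. For an even integer $N$ set
$$
P_a={\cal T}^N \ ; \ S_N=\{\ (a,x):a\in I,\ P_a(x)=x\ \} \ .
$$

\noindent
{\bf Lemma 2.} {\it $S_N$ is compact. No $P_a$ is the identity on an open set.}

\medskip\noindent
{\it Proof.} Lemma 1 bounds $H$ on periodic orbits with at most $N$ turns. At a maximum of $K$ we have $\gamma=0$, hence $\zeta=0$ and $K=H$. These orbits thus lie in a fixed compact set.

Since $\zeta$ returns to its initial value, the time taken by the $N$ swings equals $\int p^2dt=\int p\,dq$, which is bounded. It is bounded away from zero because [ ST ] has no equilibria. A limit of such orbits is periodic and so avoids the lines $p=V'=0$. Its turns are transversal, and their number is preserved. This proves compactness.

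By analyticity the interior of the fixed set of $P_a$ contains its own boundary points. It is a compact open subset of the plane, and so is empty. QED

\section{The Birth of Periodic Orbits Creates Traps}

We cannot assume that the bifurcations of a prescribed family are generic. This Section allows for every degeneracy. It uses two stability theorems for fixed points of analytic area-preserving maps:

\noindent
[ 1 ] {\it Moser}\cite{SM}. An elliptic point is Lyapunov stable if its Birkhoff normal form, taken to an order free of resonances, has a nonzero twist coefficient.

\noindent
[ 2 ] {\it Sim\'o}\cite{Simo}. A point with both multipliers equal to 1 is Lyapunov stable if the generating function, with the part generating the identity removed, has a strict extremum there.

The trajectories through a small disk around a stable fixed point of $P_a$ fill a trap.

\subsection{A Varying Rotation Angle Implies Twist}

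Twist coefficients tend to become large near resonances, as Moeckel\cite{Moeckel} showed for generic families. We need the following version.

\medskip\noindent
{\bf Lemma 3.} {\it Suppose that an elliptic fixed point of $P_a$ depends analytically on $a$, with a nonconstant rotation angle $\theta(a)$. Then it is stable throughout some interval of $a$.}

\medskip\noindent
{\it Proof.} Choose a coupling at which $\theta'\ne0$ and $\theta=\theta_0=2\pi j/l$, in lowest terms with $l\ge3$. Use $\delta=\theta-\theta_0$ as the parameter. By Lemma 2, $P^l-{\rm id}$ does not vanish identically at $\delta=0$. Let its Taylor series begin in degree $s-1\ge2$.

Take the resonant normal form\cite{Arnold} through degree $2s$. It expresses $P$ as the rotation by $\theta_0$ composed with the time-one map of a polynomial Hamiltonian
$$
h=\delta J+h_3+h_4+\dots \ .
$$
Here $(J,\phi)$ are symplectic polar coordinates. Each $h_i$ is homogeneous of degree $i$ in the Cartesian coordinates, is invariant under the rotation, and is analytic in $\delta$. At $\delta=0$ the choice of $s$ gives $h_i=0$ for $i<s$, and $h_s=J^{s/2}f(\phi)$ with $f\not\equiv0$.

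For $\delta>0$ rescale the Cartesian coordinates by $\epsilon=\delta^{1/(s-2)}$ and divide $h$ by $\delta\epsilon^2$. As $\delta\to0$ the result converges, coefficient by coefficient, to $J+J^{s/2}f(\phi)$. The action of this limit at a small energy $e$ is
$$
e-\langle f\rangle e^{s/2}+(s/2)\langle f^2\rangle e^{s-1}+\dots \ ,
$$
where the brackets average over $\phi$. Since $\langle f^2\rangle>0$, its Birkhoff form has a nonzero nonlinear term of degree at most $s-1$ in the action. By continuity so does that of $h$, for all small $\delta>0$.

The normalizing transformation commutes with the rotation, so this term is a nonzero twist coefficient of $P$. For small $\delta>0$ there is no resonance of order up to $2s$, and Moser's theorem applies. QED

\subsection{Following the Index}

The {\it index} of an isolated fixed point is the local degree of ${\rm id}-P$. At a nondegenerate point it is the sign of $2-{\rm tr}\,DP$. A {\it class} is an open and closed subset ${\cal C}$ of $S_N$ which contains all the turns of each of its orbits. Its fiber at the coupling $a$ is ${\cal C}_a$.

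\medskip\noindent
{\bf Lemma 4.} {\it Suppose that a class is empty at one end of $I$. Suppose also that, throughout some subinterval, ${\cal C}_a$ is either infinite or contains a point of nonzero index. Then} [ ST ] {\it has a trap throughout some subinterval of $I$.}

\medskip\noindent
{\it Proof.} The set ${\cal C}$ is compact and semianalytic. Analytic cell decomposition\cite{DM} cuts $I$, at finitely many points, into intervals of two kinds. Over the first kind all fibers are infinite. Over the second kind ${\cal C}$ consists of finitely many disjoint analytic branches, each having a constant index and limits at its ends.

In an interval of the first kind Lemma 2 shows that ${\cal C}_a$ has dimension one. Its orbits form a compact two-dimensional real-analytic set $X$. Such a set has a nonzero fundamental homology class modulo two\cite{BH}. By Alexander duality the complement of $X$ has a bounded component. As $X$ is invariant, that component is a trap.

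Now suppose that all the intervals are of the second kind. We may assume that the empty end is the left one. Let $a_*$ be the left endpoint of the first interval carrying a branch of nonzero index. By compactness $a_*$ is interior to $I$. The branch ends in a connected component ${\cal D}$ of ${\cal C}_{a_*}$. Choose a small neighborhood $U$ of ${\cal D}$ whose closure contains no other fixed points of $P_{a_*}$.

The total index in $U$ is constant for $a$ near $a_*$. It is zero just to the left of $a_*$, and so is zero on both sides. This has two consequences. First, some branch ending in ${\cal D}$ from the right has {\it positive} index. Second, every point of ${\cal D}$ has trace 2, for otherwise ${\cal D}$ would be a single point of index $\pm1$. Along the positive branch, then, the trace is at most 2 and tends to 2.

If the trace is nonconstant, Lemma 3 applies. Otherwise both multipliers equal 1 along the entire branch. In symplectic coordinates making $DP$ triangular, the map $(u,v)\mapsto(u',v')$ has an analytic generating function $W(u,v')$, with
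$$
u'-u=\partial W/\partial v' \ ; \ v'-v=-\partial W/\partial u \ .
$$
The index equals that of $\nabla W$. An isolated critical point of an analytic function of two variables is either a strict extremum or has index $1-j$, where $j\ge1$ counts the sectors in which the function is below its critical value. So $W$ has a strict extremum, and Sim\'o's theorem gives stability along the branch. QED

\subsection{Reversibility Provides a Nonzero Index}

\noindent
{\bf Lemma 5.} {\it Write ${\cal T}^{N/2}=\Phi=(\Phi_1,\Phi_2)$ in the coordinates $(q,\zeta)$. If $\Phi_2(q,0)$ changes sign at $q_0$, then $(q_0,0)$ is a fixed point of $P$. If that fixed point is isolated, its index is odd.}

\medskip\noindent
{\it Proof.} Reversibility gives $\Phi RP=R\Phi$. Since $\Phi R$ is a diffeomorphism onto its image, the fixed points are the zeros of
$$
\Phi R-R\Phi=\big(\ \Phi_1(q,-\zeta)-\Phi_1(q,\zeta)\ ,\ \Phi_2(q,-\zeta)+\Phi_2(q,\zeta)\ \big) \ ,
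$$
and the index is the local degree of this vector, up to sign. At the two ends of a small upper semicircle about $(q_0,0)$ the vector points in opposite vertical directions. It therefore rotates through an odd multiple of $\pi$. By symmetry the lower semicircle contributes the same angle. QED

\section{Slow and Fast Escapes from a Critical Point}

In this Section and the next $a>2\sqrt M$ on $I$. Put the largest critical point at $q=0$, with $V(0)=0$. Near it $V'(q)\sim cq^k$, with $c>0$ and $k\ge1$. Let $\kappa=V''(0)$, and let $\lambda_-<a/2<\lambda_+$ be the roots of $\lambda^2-a\lambda+\kappa=0$. Define a fast and a slow escape time:
$$
F(r)=\frac{k}{\lambda_+}\log\frac1r \ ; \ L(r)=\lambda_+\int_r^1\frac{dq}{V'(q)} \ .
$$
For $k=1$ we have $L=\lambda_-^{-1}\log(1/r)+O(1)$. For $k\ge2$ we have $\lambda_+=a$, and $L$ is asymptotic to a constant times $r^{1-k}$. In both cases $F\le L+O(1)$.

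\medskip\noindent
{\bf Lemma 6.} {\it There are $B,r_0>0$ such that the trajectory from
$$
(q,p,\zeta)=(r,bV'(r),0) \ ; \ 0<r\le r_0 \ ; \ |b|\le B \ ,
$$
begins an excursion, at $\zeta=-Z(r,b)$, after a bounded number of turns. Until then $\zeta<0$. As $r\to0$, $Z\to\infty$ and the following hold uniformly:}

\noindent
[ 1 ] {\it $Z\sim F(r)$ for $-B\le b\le0$ and for $b=B$.}

\noindent
[ 2 ] {\it $Z\le[1+o(1)]L(r)$ for all $b$.}

\noindent
[ 3 ] {\it For each $a$ there is a path in $0<b<B$, running from $r=r_0$ toward $r=0$, on which $Z\sim L(r)$.}

\medskip\noindent
{\it Proof.} Put $\eta=-\gamma_a(\zeta)$ and $z=V'(q)/p$. Then
$$
\dot z=V''(q)-\eta z+z^2 \ ; \ \dot p/p=\eta-z \qquad [\ {\rm Riccati}\ ] \ .
$$
At a turn $z$ passes from $+\infty$ to $-\infty$. Call a state {\it fast} if $p\ne0$ and $z\le a/2$.

Because $M<a^2/4$, there is a $t_0$ such that $\dot z<0$ at $z=a/2$ whenever $\zeta\le1-t_0$ and $q$ lies in a fixed small neighborhood of the interval spanned by the critical points. In this region a fast state stays fast. For $t_0$ large its $|p|$ grows at an exponential rate of at least $a/3$, so the distance it travels is at most $3/a$ times its final $|p|$.

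\medskip\noindent
{\it The initial stage.} On any fixed time interval, as $r\to0$, the pair $(x,y)=(V'(q),p)/V'(r)$ converges to the solution of
$$
\dot x=\kappa y \ ; \ \dot y=-x+\gamma_a(t)y \ ; \ (x,y)(0)=(1,b) \ .
$$
In this limit $\dot z=\kappa-\gamma_a(t)z+z^2$. The function $w=(a/2)\tanh(at/2)$ is an upper barrier, since
$$
\dot w=(a^2/4)-a\tanh(at/2)\,w+w^2>\kappa-\gamma_a(t)w+w^2 \ .
$$
A solution which starts with $z\le0$, or which has made a turn, thus stays below $a/2$ and does not turn again. By continuity we can choose $B$ so large that the solution with $z(0)=1/B$ also has $z<a/2$ on $[0,t_0]$.

\medskip\noindent
{\it Escape from a small box.} Given a small $\epsilon$, take a small box $|q|,|p|\le\delta$ and a large fixed time $t_1>t_0$. Inside the box and after $t_1$, $\dot\zeta=-1+O(\epsilon)$, and the coefficients of [ Riccati ] are as close as we please to those of
$$
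\dot z=(z-\lambda_-)(z-\lambda_+) \ .
$$
A fast state therefore has $|z-\lambda_-|\le\epsilon$ after a bounded time, and from then on $\dot p/p=\lambda_++O(\epsilon)$. Bounded quantities here may depend on $\epsilon$, but not on $r$. The exit time from the box tends to infinity as $r\to0$, and there is at most one turn before it.

In case [ 1 ] the state at $t_1$ is fast, with $z$ bounded and $|p|$ comparable to $r^k$. It exits with $|p|$ comparable to $\delta$, at the time $[1+O(\epsilon)]F(r)+O(1)$.

For general $b$, as long as $p>0$ and $z\le\lambda_++\epsilon$ we have $\dot q\ge V'(q)/(\lambda_++\epsilon)$. Suppose that this stage runs from $t_1$ until $q=q_1$, and take $q_1=r$ if it is absent. It lasts at most $[1+O(\epsilon)][L(r)-L(q_1)]$.

If the trajectory is still in the box, it has either turned already or $z$ now runs through infinity. Within a bounded time it has left the box or is fast with $z$ bounded. In the latter event $|p|$ is at least a constant times $V'(q_1)$, because $(V',p)$ obeys a linear system with bounded coefficients. The remaining time in the box is at most $[1+O(\epsilon)]F(q_1)+O(1)$. Since $F\le L+O(1)$, the total is at most $[1+O(\epsilon)]L(r)+O(1)$.

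\medskip\noindent
{\it From the box to the excursion.} Take any sequence of launches with $r\to0$. After the exit a subsequence converges to a nonconstant solution of
$$
\ddot q=-V'(q)+a\dot q \qquad [\ {\rm Antidamped}\ ] \ .
$$
This solution starts with $H\ge0$, and $H$ increases strictly. If it starts at $q<0$, it is fast and moving left.

Suppose its energy were bounded. It would then converge to a critical point $q_c$ with $V(q_c)=\lim H>0$, so that $q_c<0$. But a solution entering $q<0$ does so with $z=0$, and so it too is fast and moving left. In either case it runs past all the critical points. On passing $q_c$ it has $H>V(q_c)$, a contradiction.

By compactness the true trajectories reach $E_0$ within a bounded time after the exit, with boundedly many turns and a bounded change in $\zeta$. Letting $\epsilon\to0$ proves [ 1 ], [ 2 ], and the assertions preceding them.

\medskip\noindent
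{\it The slow path.} Fix a small $q_0>0$. Start at $(q_0,0,-Y)$ with $Y$ large, and integrate {\it backward} until $\zeta=0$. Now $z$ descends from $+\infty$ and remains bounded above after a unit time. It cannot cross $a/2$ while $\zeta\le-t_0$. Hence $p$ stays small and positive, and $q$ decreases toward zero.

Backward in time $\lambda_+$ is attracting. For any $\epsilon$ we have $|z-\lambda_+|\le\epsilon$ and $p^2\le\epsilon$ except during a bounded time. In the last stretch, from $\zeta=-t_0$ to $0$, the limiting equation of the initial stage applies. There $z$ stays above the positive solution with $z(0)=1/B$.

The endpoint thus has $0<b<B$. It depends continuously on $Y$, and $r\to0$ as $Y\to\infty$. Integrating $dt=z\,dq/V'$ gives $Y\sim L(r)$. Finally $Z=Y+O(1)$, by the preceding step. Decreasing $r_0$ if necessary gives [ 3 ]. QED

\section{Births in Every Interval -- Proof of Part [ 1 ]}

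\subsection{Two Counts and Their Limiting Ratio}

Define a {\it gate} in the plane $\zeta=0$, transversal to the flow:
$$
\Gamma=\{\ (r,-bV'(r),0):0<r\le r_0,\ 0\le b\le B\ \} \ .
$$
Lemma 6 describes the future of a gate point, with parameter $-b$. By reversibility it also describes the past, with parameter $+b$.

Number the turns at times $t>0$ as $1,2,\dots$. Within the first excursion, interpolate $\zeta$ linearly as a function of the turn number. For small $r_0$ Lemma 1 shows that this function has a unique zero, which we call $\nu^+$. Define $\nu^-$ in the same way from the turns at $t\le0$, numbered backward. Both counts are continuous on $I\times\Gamma$, and both tend to infinity as $r\to0$. The equality $\nu^+=m$ means that the $m$th turn has $\zeta=0$, and so is fixed by $R$.

Lemmas 1 and 6 give
$$
\nu^+\sim{\cal N}_a(F(r)) \ ; \ \nu^-\le[1+o(1)]\,{\cal N}_a(L(r)) \ .
$$
The second relation is an asymptotic equality on the slow path. On the edges $b=0$ and $b=B$ we have $\nu^-\sim\nu^+$. Eliminating $r$ yields
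$$
\nu^+\ge[\ \mu(a)-o(1)\ ]\,\ell(\nu^-) \qquad [\ {\rm Bound}\ ] \ ,
$$
again with asymptotic equality on the slow path. Here
$$
k=1: \quad \ell(n)=n \ ; \ \mu(a)=(\lambda_-/\lambda_+)^\sigma<1 \ ,
$$
$$
k\ge2: \quad \ell(n)=(\log n)^\sigma \ ; \ \mu(a)=\frac Ca\left[\frac{k}{\sigma(k-1)}\right]^\sigma \ .
$$
In both cases $\mu$ is {\it strictly decreasing}. Raising the coupling permits pairs of counts which were forbidden before.

Write $I=[a_1,a_2]$ and choose $\mu_0$ with $\mu(a_2)<\mu_0<\mu(a_1)$. For a large integer $n$ let $m$ be the integer part of $\mu_0\ell(n)$, and put $N=2(n+m-1)$. As $n\to\infty$, $m\to\infty$ and $m/n$ has a limit less than 1.

\subsection{A Class Which Is Absent at One End}

Consider periodic orbits made of two legs. The first runs from a point $x\in\Gamma$ to a point $Rx'$, with $x'\in\Gamma$, and the second returns to $x$. We require exactly one excursion on each leg, with $2m-1$ turns on the first leg and $2n-1$ on the second. The endpoints are assigned to the second leg. Let ${\cal C}\subset S_N$ consist of the turns of these orbits.

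The two halves of an excursion have asymptotically equal counts, and only boundedly many turns lie outside the excursions. So $\nu^+\sim m$ and $\nu^-\sim n$ at both $x$ and $x'$. For a fixed large $n$ this keeps the two points away from $r=0$ and $r=r_0$. It also keeps them away from $b=0$ and $b=B$, where the two counts are nearly equal.

Thus $x$ and $x'$ lie in a compact subset of the interior of $\Gamma$. There the gate crossings, turns, and excursions all vary continuously. The defining conditions pass both to limits and to nearby orbits of $S_N$, so ${\cal C}$ is a class.

At $a=a_1$ an orbit of this class would violate [ Bound ], because $\mu_0<\mu(a_1)$. Hence ${\cal C}_{a_1}$ is empty.

\subsection{Its Presence at the Other End}

Choose $\epsilon>0$ with $(1+\epsilon)\lim(m/n)<1$ and $(1-2\epsilon)\mu_0>\mu(a_2)$. Let $a$ be close enough to $a_2$ that $\mu(a)<(1-2\epsilon)\mu_0$. Define $r_1<r_2$ by
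$$
{\cal N}_a(F(r_1))=(1+\epsilon)m \ ; \ {\cal N}_a(F(r_2))=(1-\epsilon)m \ .
$$
For large $n$ the following hold in the rectangle $r_1\le r\le r_2$ of the gate:

\noindent
[ 1 ] $\nu^+>m$ at $r=r_1$, and $\nu^+<m$ at $r=r_2$.

\noindent
[ 2 ] $\nu^-<n$ on the edges $b=0$ and $b=B$.

\noindent
[ 3 ] $\nu^->n$ on the slow path, by the asymptotic equality in [ Bound ].

Form a loop from the edge $b=0$, an arc of the slow path crossing the rectangle, and the two side segments joining them. Along this loop the vector $(\nu^--n,\nu^+-m)$ winds once around the origin. It must vanish inside the rectangle.

At any zero, the $n$th backward turn and the $m$th forward turn are both fixed by $R$. The orbit is then periodic and belongs to ${\cal C}$, with $x'=x$.

If ${\cal C}_a$ is finite there are finitely many zeros, and one of them has nonzero local degree. Near it use the position $(q,\zeta)$ of the $n$th backward turn as coordinates. The $m$th forward turn is $\Phi(q,\zeta)$, with $\Phi={\cal T}^{N/2}$. The components of our vector have the same signs as those of $(\zeta,-\Phi_2)$. A nonzero degree therefore forces $\Phi_2(q,0)$ to change sign, and Lemma 5 gives a point of nonzero index.

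Lemma 4 now supplies a subinterval of $I$ on which there are traps. Since $I\subset(2\sqrt M,\infty)$ was arbitrary, part [ 1 ] of the Theorem follows.

\section{The Underdamped Mexican Hat -- Proof of Part [ 2 ]}

For $a<2\sqrt2$ the solutions of [ Antidamped ] spiral out of the well at $q=1$, with limiting frequency $\omega=\sqrt{2-(a^2/4)}$. We now count the {\it inner} turns, those with $0<q<1$. The gate is a punctured disk $0<r\le r_0$ in the plane $\zeta=0$, where $r$ is the distance from $(q,p)=(1,0)$.

A trajectory from the gate reaches the oval $H=-1/8$ around the well at a time $\tau$, with $\tau\to\infty$ as $r\to0$. Apart from a bounded time, it is as close as we please to the well bottom, with $\eta$ close to $a$. It therefore arrives with $\zeta\sim-\tau$, after a number of inner turns asymptotic to $\omega\tau/2\pi$.

Beyond the oval we again take limits as $r\to0$. A nonconstant solution of [ Antidamped ] either tends to the saddle $q=p=0$ or has unbounded energy. The latter is certain once $H\ge0$. In a small disk about the saddle $\zeta$ decreases, and there is at most one turn, since after a turn $|q|$ grows.

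By compactness there are two possibilities for small $r_0$. The trajectory may stay near the saddle forever. Otherwise it begins an excursion after boundedly many further turns. If it has made $j$ inner turns by then,
$$
Z\ge[1-o(1)]\,2\pi j/\omega \ ,
$$
with asymptotic equality when its time near the saddle is bounded.

Put $\mu(a)=Ca^{\sigma-1}(\pi/\omega)^\sigma$. This function is analytic and nonconstant, so we may shrink $I$ to make it strictly monotone. Take $\mu_0$ between its two end values. For a large odd $n=2j+1$ let $m$ be the integer part of $\mu_0n^\sigma$, and put $N=2(n+m)$. Let ${\cal C}$ consist of the turns of periodic orbits which pass through the gate and make, per period, one excursion and $N$ turns, exactly $n$ of them inner.

The count $n$ confines the gate point to a compact annulus inside the gate. As before, ${\cal C}$ is a class. The excursion contains $2m+O(1)$ turns. At least $(n-1)/2$ inner turns lie on one side of the gate point, so Lemma 1 gives
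$$
m\ge[\ \mu(a)-o(1)\ ]\,n^\sigma \ .
$$
The class is therefore empty at the end of $I$ where $\mu>\mu_0$.

At the other end choose a point of the oval, with $p\ne0$, whose [ Antidamped ] trajectory does not tend to the saddle. The same point serves for all nearby $a$. Launch trajectories from $(1-r,0,0)$, and define $\nu^+$ as before. As $r\to0$ the arrival point winds continuously and indefinitely around the oval. It hits the chosen point after any sufficiently large number of revolutions.

Hence for every large $j$ there is a launch which makes exactly $j$ inner turns at $t>0$ before its excursion, and has $Z\sim\pi n/\omega$. For this launch
$$
\nu^+-n\sim\mu(a)n^\sigma \ , \quad {\rm so\ that} \quad \nu^+<n+m \ .
$$
Now decrease $r$. As long as an excursion occurs, $j$ is constant and $\nu^+$ is continuous. But the number of inner turns diverges as $r\to0$. We must therefore meet a first value of $r$ whose trajectory stays near the saddle forever. On approaching that value $Z$ and $\nu^+$ tend to infinity.

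So $\nu^+$ crosses $n+m=N/2$. Each launch with $\nu^+=N/2$ joins two points fixed by $R$ and belongs to ${\cal C}$. If ${\cal C}_a$ is finite, $\Phi_2(q,0)$ changes sign at one of these launches. Lemmas 5 and 4 complete the proof of the Theorem.

\section{Conclusions -- No Threshold for Ergodicity}

For the two potentials named in the Prize problem there is no coupling above which the logistic thermostat is ergodic, and no interval of couplings on which it is ergodic. Arbitrarily close to $Q=0.1$ for the quartic oscillator, and to $Q=0.02$ for the Mexican Hat, lie whole intervals of thermostat masses for which a positive fraction of initial conditions never reaches the tail of Gibbs' distribution. The same is true near $a=6.9$ for the variant of Hoover and Hoover.

These conclusions are compatible with the published simulations. Suppose that every trajectory in an invariant set reaches the energy $E$ at least once in each time interval of length $\tau$. Since $|\dot K|\le a$, the set has probability at most $(\tau+1)\,{\rm Prob}(K\ge E-a)$. Our periodic orbits have large peak energies $E$ and periods $O(E)$. Thin invariant tubes around them are exponentially improbable in $E$, and would be easy to miss in a Poincar\'e section.

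The Theorem does not decide any single prescribed coupling, and the nowhere dense set it leaves open could have positive measure. Nor does it cover the harmonic oscillator or unbounded friction laws, for which Lemma 1 is unavailable. Within the saturating class, it shows that any ergodicity of the quartic or Mexican Hat oscillator is destroyed by an arbitrarily small change of the coupling.

\begin{thebibliography}{99}

\bibitem{TBS} D. Tapias, A. Bravetti, and D. P. Sanders, ``Ergodicity of One-Dimensional Systems Coupled to the Logistic Thermostat'', Computational Methods in Science and Technology {\bf 23} (2017); arXiv:1611.05090.

\bibitem{Nose} S. Nos\'e, ``A Unified Formulation of the Constant Temperature Molecular Dynamics Methods'', Journal of Chemical Physics {\bf 81}, 511 (1984).

\bibitem{Hoover} W. G. Hoover, ``Canonical Dynamics: Equilibrium Phase-Space Distributions'', Physical Review A {\bf 31}, 1695 (1985).

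\bibitem{HH16} W. G. Hoover and C. G. Hoover, ``Singly-Thermostated Ergodicity in Gibbs' Canonical Ensemble and the 2016 Ian Snook Prize'', Computational Methods in Science and Technology {\bf 22}, 127 (2016); arXiv:1607.04595.

\bibitem{HH17} W. G. Hoover and C. G. Hoover, ``Singly-Thermostated Ergodicity in Gibbs' Canonical Ensemble and the 2016 Ian Snook Prize Award'', arXiv:1701.06905.

\bibitem{LLM} F. Legoll, M. Luskin, and R. Moeckel, ``Non-Ergodicity of the Nos\'e-Hoover Thermostatted Harmonic Oscillator'', Archive for Rational Mechanics and Analysis {\bf 184}, 449 (2007); ``Non-Ergodicity of Nos\'e-Hoover Dynamics'', Nonlinearity {\bf 22}, 1673 (2009).

\bibitem{Butler} L. T. Butler, ``Invariant Tori for a Class of Singly Thermostated Hamiltonians'', arXiv:1806.10198; ``Invariant Tori for Multi-Dimensional Integrable Hamiltonians Coupled to a Single Thermostat'', arXiv:2107.06830.

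\bibitem{Duarte} P. Duarte, ``Plenty of Elliptic Islands for the Standard Family of Area Preserving Maps'', Annales de l'Institut Henri Poincar\'e C {\bf 11}, 359 (1994).

\bibitem{MY} J. Mallet-Paret and J. A. Yorke, ``Snakes: Oriented Families of Periodic Orbits, Their Sources, Sinks, and Continuation'', Journal of Differential Equations {\bf 43}, 419 (1982).

\bibitem{Ortega} R. Ortega, ``The Number of Stable Periodic Solutions of Time-Dependent Hamiltonian Systems with One Degree of Freedom'', Ergodic Theory and Dynamical Systems {\bf 18}, 1007 (1998).

\bibitem{Devaney} R. L. Devaney, ``Reversible Diffeomorphisms and Flows'', Transactions of the American Mathematical Society {\bf 218}, 89 (1976).

\bibitem{SM} C. L. Siegel and J. K. Moser, {\it Lectures on Celestial Mechanics} (Springer, 1971), Sections 32--34.

\bibitem{Simo} C. Sim\'o, ``Stability of Degenerate Fixed Points of Analytic Area Preserving Mappings'', Ast\'erisque {\bf 98--99}, 184 (1982).

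\bibitem{Moeckel} R. Moeckel, ``Generic Bifurcations of the Twist Coefficient'', Ergodic Theory and Dynamical Systems {\bf 10}, 185 (1990).

\bibitem{Arnold} V. I. Arnold, {\it Mathematical Methods of Classical Mechanics}, second edition (Springer, 1989), Appendix 7.

\bibitem{DM} L. van den Dries and C. Miller, ``Geometric Categories and o-Minimal Structures'', Duke Mathematical Journal {\bf 84}, 497 (1996).

\bibitem{BH} A. Borel and A. Haefliger, ``La classe d'homologie fondamentale d'un espace analytique'', Bulletin de la Soci\'et\'e Math\'ematique de France {\bf 89}, 461 (1961).

\end{thebibliography}

\end{document}
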